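\documentclass{amsart}

\def\N{{\mathbb N}}
\def\C{{\mathbb C}}
\def\d{{\rm d}}
\def\GCD{{\rm GCD}}

\begin{document}

\title{\bf A short solution of the moment problem for Chebyshev polynomials.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\markboth{}{}

\section{Introduction.}

The ``polynomial moment problem'' goes back to the work of M. Briskin,
J.-P. Francoise and Y. Yomdin on centers of the Abel differential equation
(see \cite{bfy2}, \cite{bfy3}). It reads as follows:
{\it given $P(z)\in\C[z]$ and $a,b\in\C$ with $P(a)=P(b),$ find all
$q(z)\in\C[z]$ for which}
$$\int_a^b P^k(z)q(z)\,\d z=0, \ \ \ \ k=0,1,2,\dots \eqno(1)$$
We write $V(P,a,b)$ for the complex vector space of these $q(z).$

One source of solutions is the ``composition condition'' on $P(z)$ and a
primitive $Q(z)$ of $q(z)$: {\it for some polynomials $\tilde P,\tilde Q,W$
one has}
$$P(z)=\tilde P(W(z)), \ \ \ \ Q(z)=\tilde Q(W(z)), \ \ \ \ W(a)=W(b).\eqno(2)$$
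Under this condition each integrand in (1) has a primitive which is a
polynomial in $W(z),$ so the integrals vanish. C. Christopher \cite{c} showed
that (2) accounts for all solutions when $P'(a)P'(b)\neq 0.$ In general it does
not: F. Pakovich \cite{pa1} found that a sum of two solutions of type (2) need
not be of type (2). His smallest example involves the Chebyshev polynomials,
$T_n(\cos\phi)=\cos n\phi,$ and consists of $P=T_6,$ $Q=T_2+T_3,$
$b=-a=\sqrt3/2.$

In \cite{pa3} Pakovich went on to determine all solutions for $P=T_n.$
The purpose of this note is to give a short elementary proof of his result.

\vskip 0.2cm

\noindent{\bf Theorem} (\cite{pa3}){\bf .} {\it Let $n\geq 1,$ and let
$a,b\in\C$ satisfy $T_n(a)=T_n(b).$ Then $V(T_n,a,b)$ has the basis
$$\{\,T_m'(z)\ :\ m\geq 1,\ \ T_d(a)=T_d(b)\ \ {\it for}\ \ d=\GCD(n,m)\,\}.$$}

We know of two earlier proofs. The original one treats two cases by different
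methods. When $a,b$ are not critical points of $T_n,$ it rests on
Christopher's theorem and on Engstrom's theorem about decompositions of
polynomials. Otherwise it starts from a relation between the branches of
$Q(T_n^{-1}(z))$ established in \cite{pa2}, \cite{pry}, and then uses the
monodromy group of $T_n,$ Puiseux expansions, and the irreducibility of
cyclotomic polynomials. The second proof combines the description of the
compositional factors of $T_n$ (see \cite{pa4}, Section 2) with the theorem of
Pakovich and M. Muzychuk \cite{pm} that, for any $P,$ every solution of (1) is
a sum of solutions of type (2). That theorem depends on Cauchy type integrals
and on a classification of the rational invariant subspaces of permutation
groups containing a full cycle (see also \cite{gp}).

None of these tools is needed below. We integrate $q$ against the polynomials
$T_{kn}$ instead of the powers $T_n^k.$ These integrals can be written down
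explicitly in terms of one rational function, whose residues carry the
Chebyshev coefficients of $Q,$ and the theorem is read off from the residues.
The argument applies to critical and non-critical $a,b$ alike, and it
quotes no result on moments or on decompositions.

The parametrization of $a,b$ in 2.1 and the passage to the greatest common
divisor come from \cite{pa3}, Section 2.6, where they serve to deduce the
corollary from the theorem. The limit argument in 2.3 is the standard way to
see that an exponential is not a rational function. What appears to be new is
the use of formula (7) to prove the theorem itself.

We also recover the corollary of \cite{pa3}, with explicit divisors and
without induction.

\vskip 0.2cm

\noindent{\bf Corollary.} {\it For $n,a,b$ as in the theorem, there are
divisors $d_1,d_2$ of $n$ with $T_{d_1}(a)=T_{d_1}(b)$ and
$T_{d_2}(a)=T_{d_2}(b)$ such that $V(T_n,a,b)$ consists exactly of the
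derivatives of the polynomials $A(T_{d_1}(z))+B(T_{d_2}(z)),$ where
$A,B\in\C[z].$}

\vskip 0.2cm

In the example above the basis consists of the $T_m'$ with $m$ divisible by
$2$ or by $3,$ and one can take $d_1=3,$ $d_2=2.$

\section{Proofs.}

\subsection{Reduction.}
All we use about Chebyshev polynomials is the identity
$$T_j\Big(\frac{t+t^{-1}}{2}\Big)=\frac{t^j+t^{-j}}{2}\eqno(3)$$
and its consequences $\deg T_j=j$ and $T_{jl}(z)=T_j(T_l(z)).$

Each $T_m'$ listed in the theorem lies in $V(T_n,a,b),$ because $P=T_n$ and
$Q=T_m$ satisfy (2) with $W=T_d.$ Moreover, $T_1',T_2',\dots$ is a basis of
$\C[z].$ So it remains to take
$$q(z)=\sum_{j=1}^N c_jT_j'(z)\in V(T_n,a,b)$$
and an index $m$ with $c_m\neq0,$ and to prove that $T_d(a)=T_d(b)$ for
$d=\GCD(n,m).$

Write $a=(u+u^{-1})/2$ and $b=(v+v^{-1})/2$ with $u,v\in\C\setminus\{0\}.$
By (3) we have $2T_j(b)-2T_j(a)=(v^j-u^j)(1-(uv)^{-j}),$ so that
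$$T_j(a)=T_j(b)\ \ \ \Longleftrightarrow\ \ \
(v/u)^j=1\ \ \ {\rm or}\ \ \ (uv)^j=1.\eqno(4)$$
Since $T_n(a)=T_n(b),$ after replacing $v$ by $v^{-1}$ if necessary we may
assume that $u^n=v^n.$ Call this number $w.$ We will show that
$$(v/u)^m=(v/u)^n=1\ \ \ \ \ {\rm or}\ \ \ \ \ (uv)^m=(uv)^n=1.\eqno(5)$$
Then $(v/u)^d=1$ or $(uv)^d=1,$ and (4) gives $T_d(a)=T_d(b).$

\subsection{Calculation of the moments.}
Put $c_{-j}=c_j$ and define the rational function
$$R(x)=\sum_{0<|j|\leq N}\frac{jc_j\,(v^j-u^j)}{x+j}.\eqno(6)$$
Let $k$ be an integer with $kn>N.$ The polynomial $T_{kn}=T_k(T_n)$ is a linear
combination of powers of $T_n,$ so $\int_a^bT_{kn}(z)q(z)\,\d z=0.$ We
substitute $z=(t+t^{-1})/2,$ where $t$ runs from $u$ to $v$ along a path in
$\C\setminus\{0\}.$ By (3),
$$0=4\int_a^bT_{kn}(z)q(z)\,\d z
=\sum_{0<|j|\leq N}jc_j\int_u^v(t^{kn}+t^{-kn})\,t^{j-1}\,\d t.$$
Here $j\pm kn\neq0,$ and the integral of $t^{j\pm kn-1}$ equals
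$w^{\pm k}(v^j-u^j)/(j\pm kn).$ Hence
$$w^kR(kn)+w^{-k}R(-kn)=0\ \ \ \ \ {\rm for\ all\ integers}\ \ k>N/n.\eqno(7)$$

\subsection{Proof of the theorem.}
If $v^m=u^m,$ the first alternative in (5) holds. Suppose that $v^m\neq u^m.$
Then $R(x)$ has a pole at $x=-m,$ and in particular is not identically zero.
Thus $R(x)\sim Cx^{-s}$ at infinity for some $C\neq0$ and some integer $s,$
and (7) gives
$$w^{2k}=-\frac{R(-kn)}{R(kn)}\longrightarrow(-1)^{s+1}
\ \ \ \ \ {\rm as}\ \ k\to\infty.$$
A geometric progression with a finite non-zero limit has ratio $1.$ Therefore
$w^2=1,$ that is, $(uv)^n=1.$

Now $w^k=w^{-k},$ so by (7) the rational function $R(x)+R(-x)$ has infinitely
many zeros and vanishes identically. By (6), its residue at $x=-m$ is
$$mc_m(v^m-u^m)+mc_m(v^{-m}-u^{-m})=mc_m(v^m-u^m)\big(1-(uv)^{-m}\big).$$
Since this is zero, $(uv)^m=1.$ So the second alternative in (5) holds, and the
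theorem is proved. \qed

\subsection{Proof of the corollary.}
Choose $u,v$ as in 2.1, and let $d_1$ be the order of the root of unity $v/u.$
Let $d_2$ be the order of $uv$ if $(uv)^n=1,$ and put $d_2=d_1$ otherwise. Both
numbers divide $n,$ and $T_{d_1}(a)=T_{d_1}(b),$ $T_{d_2}(a)=T_{d_2}(b)$ by (4).
Hence, by (2) and linearity, the derivative of any polynomial
$A(T_{d_1}(z))+B(T_{d_2}(z))$ lies in $V(T_n,a,b).$ Conversely, let
$q=\sum c_jT_j'$ belong to $V(T_n,a,b).$ By (5), every $m$ with $c_m\neq0$ is a
multiple of $d_1$ or of $d_2,$ so $T_m$ is a polynomial in $T_{d_1}$ or in
$T_{d_2}.$ Thus the primitive $\sum c_jT_j$ of $q$ has the required form. \qed

\bibliographystyle{amsplain}

\begin{thebibliography}{10}

\bibitem{bfy2} M. Briskin, J.-P. Francoise, Y. Yomdin,
\textit{Center conditions, compositions of polynomials and moments on algebraic
curves}, Ergodic Theory Dyn. Syst. \textbf{19}, 1201--1220 (1999).

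\bibitem{bfy3} M. Briskin, J.-P. Francoise, Y. Yomdin,
\textit{Center conditions II: Parametric and model center problems},
Israel J. Math. \textbf{118}, 61--82 (2000).

\bibitem{c} C. Christopher,
\textit{Abel equations: composition conjectures and the model problem},
Bull. Lond. Math. Soc. \textbf{32}, 332--338 (2000).

\bibitem{gp} L. Gavrilov, F. Pakovich,
\textit{Moments on Riemann surfaces and hyperelliptic Abelian integrals},
Comment. Math. Helv. \textbf{89}, 125--155 (2014).

\bibitem{pa1} F. Pakovich,
\textit{A counterexample to the composition conjecture},
Proc. Amer. Math. Soc. \textbf{130}, 3747--3749 (2002).

\bibitem{pa2} F. Pakovich,
\textit{On the polynomial moment problem},
Math. Res. Lett. \textbf{10}, 401--410 (2003).

\bibitem{pa3} F. Pakovich,
\textit{On polynomials orthogonal to all powers of a Chebyshev polynomial on a
segment}, Israel J. Math. \textbf{142}, 273--283 (2004); arXiv:math/0212040.
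Section numbers refer to the arXiv version.

\bibitem{pa4} F. Pakovich,
\textit{Generalized ``second Ritt theorem'' and explicit solution of the
polynomial moment problem}, Compos. Math. \textbf{149}, 705--728 (2013);
arXiv:0908.2508.

\bibitem{pm} F. Pakovich, M. Muzychuk,
\textit{Solution of the polynomial moment problem},
Proc. Lond. Math. Soc. (3) \textbf{99}, 633--657 (2009); arXiv:0710.4085.

\bibitem{pry} F. Pakovich, N. Roytvarf, Y. Yomdin,
\textit{Cauchy type integrals of algebraic functions},
Israel J. Math. \textbf{144}, 221--291 (2004); arXiv:math/0312353.

\end{thebibliography}

\end{document}
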